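\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bdd}{\mathcal B}
\newcommand{\Mat}{\mathbb M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
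\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}

\title{\sc On complete reduction algebras with a trace or a modular flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak$^*$-closed form of a conjecture of Gifford asks whether an operator algebra with the complete reduction property must be similar to a von Neumann algebra. We show that the answer is positive whenever the algebra has a bounded one-parameter automorphism group with a normal KMS functional which kills no nonzero central idempotent. This characterizes the algebras similar to $\sigma$-finite von Neumann algebras, of every type, without reference to an involution or to positivity. In particular the conjecture holds for algebras with enough normal traces and for algebras with a Cartan subalgebra.
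\end{abstract}

\section{Introduction}

Which algebras of Hilbert space operators become self-adjoint after a change of inner product? Throughout this paper an \emph{operator algebra} is a norm-closed subalgebra of some $\Bdd(H)$ containing the identity. An operator algebra $B$ has the \emph{complete reduction property} if each closed $B$-invariant subspace of $H\otimes\ell^2$ has a closed invariant complement. This is clearly necessary for $B$ to be similar to a $C^*$-algebra. It follows from amenability, and also from operator amenability.

Gifford \cite{Gif} introduced this property, together with the stronger \emph{total} reduction property, which asks for invariant complements in every bounded representation. He conjectured that the latter forces $B$ to be isomorphic to a $C^*$-algebra. The closest earlier results are the following.

\begin{itemize}
\item[--] Gifford \cite{Gif} proved that an algebra of compact operators with the complete reduction property is similar to a $C^*$-algebra.
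\item[--] Choi \cite{Choi} obtained the same conclusion for commutative, operator amenable subalgebras of finite von Neumann algebras. Marcoux and Popov \cite{MP} then proved Gifford's conjecture for all commutative algebras.
\item[--] Choi, Farah and Ozawa \cite{CFO} found an amenable subalgebra of $\ell^\infty(\mathbb N,\Mat_2)$ which is not isomorphic to a $C^*$-algebra.
\end{itemize}

The last example refutes the conjecture for norm-closed algebras. What survives is the question whether \emph{every weak$^*$-closed operator algebra with the complete reduction property is similar to a von Neumann algebra}. The ampliation by $\ell^2$ cannot be omitted here, in view of the proper transitive algebra constructed in \cite{OAI}.

We shall call weak$^*$-continuous maps \emph{normal}. A \emph{bounded flow} on a weak$^*$-closed operator algebra $B$ is a group $(\sigma_t)_{t\in\R}$ of normal automorphisms, with weak$^*$-continuous orbits and $\sup_t\|\sigma_t\|_{cb}<\infty$. A \emph{KMS functional} is a normal, $\sigma$-invariant linear functional $\varphi$ such that
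\[
\varphi(xy)=\varphi(y\,\sigma_i(x))
\]
whenever $x,y\in B$ and the orbit of $x$ extends to an entire function. Neither notion involves adjoints. Our main result is the following.

\begin{thm}\label{t:main}
For a weak$^*$-closed operator algebra $B$ the following are equivalent.
\begin{enumerate}
\item[(i)] $B$ is similar to a $\sigma$-finite von Neumann algebra.
\item[(ii)] $B$ has the complete reduction property, and has a bounded flow with a KMS functional which vanishes at no nonzero central idempotent.
\end{enumerate}
\end{thm}

On a separable Hilbert space, then, a complete reduction algebra is similar to a von Neumann algebra as soon as it has a modular flow in this sense. We do not prove that such a flow always exists, so the question above is not settled in full.

Most of the work concerns the trivial flow. By a \emph{trace} we mean any bounded linear functional with $\tau(xy)=\tau(yx)$.

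\begin{thm}\label{t:trace}
Let $B$ be a weak$^*$-closed operator algebra with the complete reduction property. There is a central idempotent $z\in B$ such that $Bz$ is similar to a finite von Neumann algebra and $\tau(z)=\tau(1)$ for every normal trace $\tau$ on $B$. The condition number of the similarity is bounded in terms of the constant $K$ of Definition~\ref{d:R}.
\end{thm}

These traces live on $B$ alone. Nothing is assumed about the von Neumann algebra generated by $B$.

\begin{cor}\label{c:cases}
A weak$^*$-closed operator algebra $B$ with the complete reduction property is similar to a von Neumann algebra in each of the following cases.
\begin{enumerate}
\item[(i)] Every nonzero central summand of $B$ contains an idempotent $p$ such that $pBp$ has a normal trace which is nonzero at $p$.
\item[(ii)] $B$ contains a $\sigma$-finite abelian von Neumann algebra $D=D'\cap B$ which is the range of a normal $D$-bimodule projection on $B$, and the invertible elements $g\in B$ with $gDg^{-1}=D$ have weak$^*$-dense span.
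\end{enumerate}
\end{cor}

Case (ii) includes non-injective algebras of type $\mathrm{III}$.

\subsection*{Ideas behind the proof of Theorem~\ref{t:main}}
A crossed product reduces Theorem~\ref{t:main} to Theorem~\ref{t:trace}. To prove the latter, we regard $H$ as a module over $B'$ and repeatedly replace it by the orthogonal sum of the successive quotients of a chain of submodules. A version of Weyl's eigenvalue inequality keeps this operation under control, however long the chain.

We then use three extremal arguments, in the spirit of James's distortion theorem \cite{James}. Each bounds a quantity over all chains and passes to a chain where it is nearly extreme. The first yields a Jensen inequality for a determinant on $B$. The second turns this inequality into a representation inside a finite von Neumann algebra. The third shows that inside a finite von Neumann algebra, orthogonal complements of submodules can be made into submodules. These conclusions hold in ultraproducts, and a Karcher mean brings the resulting inner product back to $H$.

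\subsection*{Overview of the contents}
Section~\ref{s:prelim} contains preliminaries, Section~\ref{s:weyl} the inequality for chains, and Section~\ref{s:mean} the averaging of inner products. Theorem~\ref{t:trace} is proved in Section~\ref{s:trace}, where the three extremal arguments appear in reverse order. Theorem~\ref{t:main} and its corollary are proved in Section~\ref{s:main}. Section~\ref{s:example} gives an example, and Section~\ref{s:closing} some remarks.

\section{Preliminaries}\label{s:prelim}

Homomorphisms are unital. Ultraproducts are taken along a fixed free ultrafilter on $\mathbb N$. The bidual of a subalgebra of a $C^*$-algebra is identified with its weak$^*$ closure in the universal representation. If $z$ is a central idempotent, $Bz$ is regarded as acting on $zH$.

For positive invertible $T$ put $\|\xi\|_T=\ip{T\xi}{\xi}^{1/2}$. A weak$^*$-closed operator algebra is \emph{$L$-good} if it is self-adjoint for some such norm with $\|T\|\|T^{-1}\|\le L$. By \cite{Haa}, a weak$^*$-closed, completely bounded homomorphic image of a $C^*$-algebra is good, with a constant depending only on the c.b.\ norm.

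\subsection{Projections onto graphs}
As in \cite{Gif,MP}, we apply the reduction property to graphs. An operator $e$ is an idempotent onto the graph of $x$ exactly when
\begin{equation}\label{e:graph}
e\binom1x=\binom1x,\qquad (-x\ \ 1)\,e=0 .
\end{equation}
In that case
\begin{equation}\label{e:form}
e=\begin{pmatrix}1-cx&c\\ x-xcx&xc\end{pmatrix}\quad\text{for some }c.
\end{equation}

\begin{defn}\label{d:R}
An operator algebra $B$ has \emph{property $(R_K)$} if, for every $n$ and $x\in\Mat_n(B)$, there is $e\in\Mat_{2n}(B)$ satisfying \eqref{e:graph} with $\|e\|\le K$. If $B$ is also weak$^*$-closed, it is a \emph{$K$-reduction algebra}.
\end{defn}

Rectangular $x$ are covered by padding with zeros. The property passes to matrix algebras and ultraproducts. It also passes to the adjoint algebra, since $\|1-e\|=\|e\|$ for nontrivial idempotents. From now on $C$ denotes various constants depending only on $K$.

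\begin{lem}\label{l:image}
Let $B$ have $(R_K)$ and let $\pi$ be a representation with $\|\pi\|_{cb}\le L$. Then the weak$^*$ closure of $\pi(B)$ is a $KL$-reduction algebra. If $B$ is weak$^*$-closed and $\pi$ is normal, then $\pi(B)$ is weak$^*$-closed, and each $x\in\Mat_n(\pi(B))$ has a preimage of norm at most $4K^2L\|x\|$.
\end{lem}

\begin{proof}
By convexity, a matrix $x$ over the closure is the strong$^*$ limit of a possibly unbounded net $\pi(y_\alpha)$. The relations \eqref{e:graph} pass to a weak$^*$ cluster point of the corresponding bounded net of idempotents. This proves the first claim.

For the second, let $\|x\|\le1$ and $t=2KL$. Applying \eqref{e:form} to $y_\alpha/t$ gives $c_\alpha$ with $\|c_\alpha\|\le K$ and $\|y_\alpha-y_\alpha c_\alpha y_\alpha/t\|\le Kt$. A cluster point of the latter elements is mapped to some $x-xcx/t$ with $\|c\|\le KL$, which is within $1/2$ of $x$. Now iterate and sum.
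\end{proof}

\begin{lem}\label{l:basic}
Let $B\subseteq\Bdd(H)$ be a $K$-reduction algebra.
\begin{enumerate}
\item[(i)] The closed span of the ranges of a family in $\Mat_n(B)$ is the range of an idempotent of norm at most $K$ in the weak$^*$-closed right ideal generated by that family. Each weak$^*$-closed ideal of $B$ is $Bz$ for a central idempotent $z$, and $\|z\|\le K$.
\item[(ii)] Each closed invariant subspace of $H\otimes\ell^2$ is the range of an idempotent of norm at most $K$ commuting with $B$. Hence $B=B''$, and $B'$ is a $K$-reduction algebra.
\end{enumerate}
Conversely, a weak$^*$-closed operator algebra with the complete reduction property is a $K$-reduction algebra for some $K$.
\end{lem}

\begin{proof}
(i) Let $a$ be a finite row of members of the family, and take $x=ta$ in \eqref{e:form}. The corner $f=xc$ lies in the right ideal, with $\|f\|\le K$ and $\|a-fa\|\le K/t$. Take a cluster point as $t$ and the row increase. By this and its adjoint version, a weak$^*$-closed ideal has a left and a right identity. These coincide and are central.

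(ii) Replace $H$ by $H\otimes\ell^2$. Let $W$ be invariant and $\zeta\in H^n$. If $y\in\Mat_{m,n}(B)$ is left invertible over $B$, then (i) gives an idempotent $yv$ onto $\ran y$, with $v$ a matrix over $B$ and $\|yv\|\le K$. Let $w$ be the point of $W^m$ nearest to $y\zeta$. Then $\zeta'=\zeta-vw$ lies in $\zeta+W^n$, and
\[
\|y\zeta'\|=\|yv(y\zeta-w)\|\le K\dist(y\zeta,W^m).
\]
Apply this when the rows of $y$ are arbitrary positive multiples of given rows $x_1,\dots,x_m$, among which are the coordinate rows. Separation of convex sets in $\R^m$ and weak compactness give one $\zeta'$ with $\|x_j\zeta'\|\le K\dist(x_j\zeta,W)$ for all $j$. By compactness again, there is a map $\zeta\mapsto\zeta'\in\zeta+W$ on $H$ with
\[
\Big\|\sum b_i\zeta_i'\Big\|\le K\dist\Big(\sum b_i\zeta_i,W\Big)\qquad(b_i\in B,\ \zeta_i\in H).
\]
This map is an idempotent in $B'$ with kernel $W$ and norm at most $K$. The usual proof of the bicommutant theorem now gives $B=B''$. Graphs of matrices over $B'$ are $B$-invariant, so $B'$ has $(R_K)$.

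For the converse, the complementing idempotents can be chosen uniformly bounded \cite[Lemma~1.5]{Gif}. So $B=B''$ and $B'$ has $(R_K)$ for some $K$. Apply (ii) to $B'$.
\end{proof}

\subsection{Modules}
Fix a $K$-reduction algebra $B\subseteq\Bdd(H)$. A \emph{module} is a quotient $V'/V$ of closed $B'$-invariant subspaces of some $H^n$, with its Hilbert norm and its $B'$-action. Submodules are closed, and $\Hom$ and $\End$ denote bounded $B'$-linear maps. Thus $\End H^n=\Mat_n(B)$. Each submodule of a module $X$ is the range of an idempotent in $\End X$ of norm at most $K$, so $\End X$ is a $K$-reduction algebra.

A trace $\tau$ on $B$ extends to matrices by summing over the diagonal. It extends to $\End X$ by $\tau(y)=\tau(syc)$, where $s:X\to H^n$ and $c:H^n\to X$ are module maps with $cs=1$. Then $\tau(xy)=\tau(yx)$ whenever both products are defined.

\begin{lem}\label{l:morita}
\textup{(i)} Let $V\subseteq H$ be a submodule with $\End V$ $L$-good, and let $z$ be the central idempotent whose range is the closed span of $BV$. Then $Bz$, and $\End W$ for every submodule $W\subseteq zH$, are good with constants depending only on $K$ and $L$.

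\textup{(ii)} If $z$ is the supremum of central idempotents $z_\alpha$ with $Bz_\alpha$ $L$-good, then $Bz$ is good with a constant depending only on $K$ and $L$.
\end{lem}

\begin{proof}
(i) By the two previous lemmas $B'|_V$ equals its bicommutant $(\End V)'$, and so it is good. The kernel of restriction to $V$ is $B'(1-z)$. By Lemma~\ref{l:image}, $B'z$ is good. Hence so are its restrictions $B'|_W$ and their commutants.

(ii) Central summands of $L$-good algebras are $L$-good, so we may assume that the $z_\alpha$ are mutually orthogonal. The central idempotents form a Boolean algebra bounded by $K$. Averaging over the associated abelian group makes them all self-adjoint (see \cite[\S3]{Choi}). Now take the direct sum of the similarities.
\end{proof}

\section{An automatic boundedness result for nests}\label{s:weyl}

A \emph{nest} in a module $X$ is a finite chain of submodules $0=V_0\subseteq\dots\subseteq V_r=X$. Its \emph{pieces} are $X_k=V_k/V_{k-1}$, and $\gr X$ is their orthogonal direct sum. A \emph{splitting} is a module map $\gr X\to X$ which restricts to a section $X_k\to V_k$ for every $k$. Splittings are invertible, and any two differ by a unipotent map. The inverse of a splitting is a \emph{cosplitting}.

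\begin{prop}\label{p:nest}
Let $(V_k)$ be a nest in $X$.
\begin{enumerate}
\item[(i)] If $|\lambda_k|\le1$, there is $x\in\End X$ with $\|x\|\le4K$ and $(x-\lambda_k)V_k\subseteq V_{k-1}$ for all $k$.
\item[(ii)] There are a splitting $\Theta$ and a cosplitting $\Xi$, each of norm at most $4K^2$.
\end{enumerate}
\end{prop}

We do not claim that $\Xi=\Theta^{-1}$. The proof is by duality.

Let $\varphi$ be a normal functional on $\End X$. Call a submodule $V$ \emph{$\varphi$-invariant} if $\varphi$ vanishes on $\Hom(X/V,V)$. Then $\varphi$ induces a functional $\varphi_V$ on $\End V$, by extending endomorphisms to maps $X\to V$. It also induces a functional $\varphi_{X/V}$ on $\End(X/V)$, by lifting to maps $X/V\to X$. For a subquotient $W$ formed from $\varphi$-invariant submodules, write $\tr W=\varphi_W(1)$. Thus $\tr X=\tr V+\tr(X/V)$.

An \emph{intertwiner} from $(X,\varphi)$ to $(X',\varphi')$ is a module map $y$ with $\varphi(cy)=\varphi'(yc)$ for all $c\in\Hom(X',X)$. The inclusions and quotient maps above are intertwiners, and so are composites of intertwiners.

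\begin{lem}\label{l:index}
The kernel and the closed range of an intertwiner $y$ are invariant, and $\tr(X/\ker y)=\tr\overline{\ran y}$.
\end{lem}

\begin{proof}
Apply \eqref{e:form} to $ty$ and let $t\to\infty$. We obtain a net $(c_\alpha)$ such that $1-c_\alpha y$ and $yc_\alpha$ converge weak$^*$ to idempotents onto $\ker y$ and $R=\overline{\ran y}$ respectively. For $n\in\Hom(X/\ker y,\ker y)$,
\[
\varphi(n)=\lim\varphi(nc_\alpha y)=\lim\varphi'(ync_\alpha)=0.
\]
For $n\in\Hom(X'/R,R)$, similarly, $\varphi'(n)=\lim\varphi'(yc_\alpha n)=\lim\varphi(c_\alpha ny)=0$. The two traces are the limits of the two sides of $\varphi(c_\alpha y)=\varphi'(yc_\alpha)$.
\end{proof}

The next proof uses an extremal submodule, as in the construction of the Harder--Narasimhan filtration \cite{HN}.

\begin{lem}\label{l:reorder}
Let $(V_k)$ be a $\varphi$-invariant nest, let $I$ be a set of indices, and let $\eps>0$. There are a normal $\varphi'$ with $\|\varphi'-\varphi\|<\eps$ and a $\varphi'$-invariant submodule $U$ such that
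\[
\re\varphi'_U(1)\ge\sum_{k\in I}\re\tr X_k-\eps.
\]
\end{lem}

\begin{proof}
Put $t(V)=\re\tr V$, so that $|t(V)|\le K\|\varphi\|$. If $U$ and $V$ are invariant, Lemma~\ref{l:index} applied to $U\to X/V$ shows that $U\cap V$ and $U\vee V$ are invariant, and that
\[
t(U\cap V)+t(U\vee V)=t(U)+t(V).
\]
Taking cluster points of bounded idempotents shows that monotone limits of invariant submodules are invariant, and that $t$ is continuous along them. If $t(W_j)\le\inf t+2^{-j}$, it follows that $\bigcap_j\bigvee_{i\ge j}W_i$ minimizes $t$. It follows also that there is a smallest minimizer $W$.

Put $F=X/W$ and let $y:W\to F$ be an intertwiner. Invariant submodules of $F$ have $t\ge0$, so Lemma~\ref{l:index} gives $t(\ker y)\le t(W)$. Hence $y=0$. By the Hahn--Banach theorem the functionals
\[
\chi_c(y)=\varphi_F(yc)-\varphi_W(cy),\qquad c\in\Hom(F,W),
\]
are norm dense in the predual of $\Hom(W,F)$. Identify $X$ with $W\oplus F$ by a splitting. An arbitrarily small change of $\varphi$ on the corner $\Hom(W,F)$ makes it equal to some $\chi_c$ there. The new functional vanishes on all the maps $\binom c1y\,(1\ \ {-c})$. So the range of $\binom c1$ is invariant, and its trace is $\tr F$.

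Since $W$ minimizes $t$, we have proved the following. \emph{For any invariant $V$, an arbitrarily small perturbation of $\varphi$ has an invariant submodule on which $t$ is at least $\re\tr(X/V)$.}

Now use induction on $r$. Small perturbations of the functional induced on an invariant submodule, or on its quotient, extend to small perturbations of $\varphi$. The extension can be chosen to keep the submodule invariant and the other induced functional unchanged. So we may assume that an invariant $U_0\subseteq V_{r-1}$ deals with the indices $k<r$. If $r\in I$, apply the italicized statement to $X/U_0$ and its quotient $X_r$, and take the preimage in $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nest}]
Suppose that a normal $\varphi$ vanishes on the maps $x$ with $xV_k\subseteq V_{k-1}$ for all $k$. Then the nest is $\varphi$-invariant. Applying Lemma~\ref{l:reorder} to $\pm\varphi$ and $\pm i\varphi$ gives the Weyl-type inequality
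\[
\sum_k|\tr X_k|\le4K\|\varphi\|.
\]
Part (i) follows by duality.

For (ii), choose $x_\epsilon$ as in (i) for each sequence of signs $\epsilon$, and put $e_k=\Av_\epsilon\epsilon_kx_\epsilon$. Then $e_k$ preserves the nest and induces $\delta_{jk}$ on $X_j$. By Bessel's inequality, $\sum e_ke_k^*$ and $\sum e_k^*e_k$ are at most $16K^2$. Choose sections $s_k:X_k\to V_k$, and extensions $c_k:X\to X_k$ of the quotient maps, all of norm at most $K$. Let $\Theta$ be the row $(e_ks_k)$ and $\Xi$ the column $(c_ke_k)$.
\end{proof}

We shall need to iterate the passage from $X$ to $\gr X$. The following device replaces an iteration by a single nest. Given a nest of length $r$ in $X$, put $V_k=0$ for $k<0$ and $V_k=X$ for $k>r$. For $N\ge r$, the \emph{staircase} is the nest
\[
V_i\oplus V_{i-1}\oplus\dots\oplus V_{i-N+1}\qquad(0\le i\le N+r-1)
\]
in $X^N$. Its pieces with $r\le i\le N$ are copies of $\gr X$, and we call them \emph{full}. The other pieces add up to $(\gr X)^{r-1}$. The sum of $N$ copies of a splitting of $(V_k)$ is a splitting of the staircase.

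A \emph{descendant} of a module $Y_0$ is a module $Y_d$ together with a sequence $Y_{j+1}=\gr(Y_j^{n_j})$, $0\le j<d$, formed from nests in the $Y_j^{n_j}$. When $Y_0=H$, we put $\rank Y_j=n_0\cdots n_{j-1}$ and extend the rank additively to direct sums.

\begin{lem}\label{l:tree}
Let $Y_d$ be a descendant of $H$ and $\eps>0$. There are nests $\cN_0\subseteq\dots\subseteq\cN_d$ in some $H^M$, with certain pieces designated as \emph{regular}, such that:
\begin{enumerate}
\item[(i)] the regular pieces of $\cN_j$ are multiples of $Y_j$, of total rank at least $(1-\eps)M$;
\item[(ii)] on each of them, if $j<d$, $\cN_{j+1}$ induces a multiple of a staircase of the given nest in $Y_j^{n_j}$;
\item[(iii)] the graded module of $\cN_d$ is $Y_d^a\oplus J$, where $Y_d^a$ is the sum of the regular pieces and $J$ is a sum of copies of $Y_1,\dots,Y_d$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b_j=\prod_{j\le i<d}Nn_i$ and $M=b_0$. Start with the trivial nest, whose only piece is regular. Cut each regular piece $Y_j^{b_j}$ by the $b_{j+1}$-fold multiple of the staircase in $(Y_j^{n_j})^N$, and declare the full pieces regular. Other pieces are not cut again. The proportion of rank lost at each stage is $O(1/N)$.
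\end{proof}

If $\tau$ is a trace and $y\in\End Y_d$, then $a\,\tau(y)=\tau(\Theta(y^{\oplus a}\oplus0)\Xi)$, where $\Theta$ and $\Xi$ belong to $\cN_d$. Consequently
\begin{equation}\label{e:tracebound}
\|\tau|_{\End Y}\|\le C\|\tau\|\rank Y\quad\text{for every descendant $Y$ of $H$.}
\end{equation}

\section{Averaging inner products}\label{s:mean}

A pair $(S,T)$ of positive invertible operators is \emph{admissible} for an operator algebra $B$ if the idempotents in \eqref{e:graph} can always be chosen over $B$ so that $s=2e-1$ satisfies
\begin{equation}\label{e:adm}
|\ip{s\xi}{\eta}|\le\|\xi\|_S\|\eta\|_T\ \text{ for all }\xi,\eta,
\qquad\text{that is,}\qquad
\begin{pmatrix}T&s\\ s^*&S\end{pmatrix}\ge0 .
\end{equation}
Here $S$ and $T$ act diagonally.

Admissibility passes to matrix algebras and ultraproducts. As in Lemma~\ref{l:image}, it passes to weak$^*$ closures in $*$-representations of an ambient $C^*$-algebra. If $B$ is weak$^*$-closed, admissibility is preserved by norm limits of pairs, and the proof of Lemma~\ref{l:basic}(i) gives idempotents satisfying \eqref{e:adm} onto all submodules of $H^n$.

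The pair $(T,T^{-1})$ is admissible exactly when $B$ is self-adjoint for $\|\cdot\|_T$. Indeed, \eqref{e:adm} then says that $e$ is orthogonal for this norm. The adjoint of $x$ is the derivative at $t=0$ of a corner of the orthogonal projection onto the graph of $tx$.

Write $S\#_tT=S^{1/2}(S^{-1/2}TS^{-1/2})^tS^{1/2}$.

\begin{lem}\label{l:interp}
If $(S_0,T_0)$ and $(S_1,T_1)$ are admissible for a reduction algebra $B$, then so is $(S_t,T_t)=(S_0\#_tS_1,\,T_0\#_tT_1)$ for $0<t<1$.
\end{lem}

\begin{proof}
Let $V\subseteq H^n$ be a submodule. Let $\varphi=\ip{\,\cdot\,\xi}{\eta}$, with $\xi,\eta\in H^n\otimes\ell^2$, and suppose that $V$ is $\varphi$-invariant. By duality it suffices to prove
\begin{equation}\label{e:dual}
\re(2\tr V-\varphi(1))\le\|\xi\|_{S_t}\|\eta\|_{T_t}.
\end{equation}
Divide the unit circle into arcs $I_0,I_1$ of measures $1-t,t$. Let $w$ be analytic in the disc, with $w(0)=t$ and $\re w=j$ on $I_j$. The bounded analytic function $(S_0^{-1}S_1)^{(t-w)/2}\xi$ has $S_j$-norm $\|\xi\|_{S_t}$ on $I_j$. So there is a vector polynomial $\xi(\zeta)$, with constant term $\xi$, for which the numbers $a_j^2=\int_{I_j}\|\xi(\zeta)\|_{S_j}^2$ have sum arbitrarily close to $\|\xi\|_{S_t}^2$. Choose $\eta(\zeta)$, a polynomial in $\bar\zeta$, and numbers $b_j$ in the same way. Write $\ip{\,\cdot\,\xi(\zeta)}{\eta(\zeta)}=\sum_{l\ge0}\varphi_l\zeta^l$, so that $\varphi_0=\varphi$.

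Index $\Mat_N(\Mat_n(B))$ by the $N$th roots of unity, and put
\[
\Phi_N(x)=\frac1N\sum_\zeta\ip{x_{\zeta\zeta}\,\xi(\zeta)}{\eta(\zeta)}.
\]
In the Fourier basis this is $N^{-1}\sum_{i,l}\varphi_l(x_{i+l,i})$, with indices taken modulo $N$. Deleting the terms which wrap around changes it by $O(1/N)$. The resulting functional leaves the coordinate nest invariant and induces $\varphi/N$ on each piece. Refine each piece by $V$ and apply Lemma~\ref{l:reorder}. We get a functional within $o(1)$ of $\Phi_N$, having an invariant submodule $U_N$ with $\re\tr U_N\ge\re\tr V-o(1)$.

Let $\cL$ be the ultraproduct of these algebras, let $X$ be the space on which $\cL^{**}$ acts, and let $\Phi=\lim\Phi_N$. Bounded idempotents onto the $U_N$ define a $\Phi$-invariant submodule $U\subseteq X$ with $\re\tr U\ge\re\tr V$. The two arcs give projections $p_0+p_1=1$ in $\cL$, and $\Phi$ is supported on the two diagonal corners. Lemma~\ref{l:index}, applied to $U\to X/p_0X$, gives invariant submodules $U_j\subseteq p_jX$ with $\tr U=\tr U_0+\tr U_1$. Since $(S_j,T_j)$ is admissible for the $j$th corner, $|2\tr U_j-\Phi(p_j)|\le a_jb_j$. Adding and using the Cauchy--Schwarz inequality gives \eqref{e:dual}.
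\end{proof}

The next proof follows the construction of the Karcher mean as a limit of power means, due to Lim and P\'alfia \cite{LP} and, for operators, to Lawson and Lim \cite{LL}.

\begin{lem}\label{l:descent}
Let $\cM\subseteq\bM$ be unital $C^*$-algebras of operators, with a conditional expectation $\bE:\bM\to\cM$. Let $B\subseteq\cM$ and $\bB\subseteq\bM$ be reduction algebras with $\bE(\bB)\subseteq B\subseteq\bB$. Suppose that pairs in $\cM$ which are admissible for $B$ are admissible for $\bB$. Suppose also that $\bB$ is self-adjoint for some $\bT\in\bM$ with $L^{-1}\le\bT\le L$.

Then $B$ is self-adjoint for some $T\in\cM$ with $L^{-1}\le T\le L$. This $T$ is fixed by every automorphism of $\bM$ which commutes with $\bE$ and fixes $\bT$.
\end{lem}

\begin{proof}
On the positive invertible elements of $\cM$ define
\[
F_t(S)=\bE(S\#_t\bT),\qquad F_t'(S)=\bE(S\#_t\bT^{-1}).
\]
The expectation preserves \eqref{e:graph} for $x$ over $B$, and is completely positive. So by Lemma~\ref{l:interp}, $(F_t,F_t')$ preserves admissibility for $B$. Both maps are monotone and homogeneous of degree $1-t$. They therefore contract, by the factor $1-t$, the complete metric $d(S,S')=\|\log S^{-1/2}S'S^{-1/2}\|$. Their fixed points $S_t,S_t'$ form an admissible pair and lie between $L^{-1}$ and $L$.

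Uniformly on $d$-bounded sets, both $F_t(S)$ and $F_t'(S^{-1})^{-1}$ equal
\[
S+t\,S^{1/2}\,\bE\big(\log S^{-1/2}\bT S^{-1/2}\big)S^{1/2}+O(t^2).
\]
The coefficient of $t$ is Lipschitz in $S$ on such sets, so also $F_{t/2}\circ F_{t/2}=F_t+O(t^2)$. The contraction estimate now gives $d(S_t^{-1},S_t')=O(t)$ and $d(S_t,S_{t/2})=O(t)$. Thus $T=\lim S_{2^{-n}}$ exists and $(T,T^{-1})$ is admissible. The last claim follows from uniqueness of the fixed points.
\end{proof}

\section{Algebras with a trace}\label{s:trace}

Throughout this section $B\subseteq\Bdd(H)$ is a $K$-reduction algebra. We say that $B$ \emph{has a finite summand} if some nonzero $Bz$ is $C$-good and similar to a finite von Neumann algebra.

\subsection{Subalgebras of finite von Neumann algebras}

\begin{prop}\label{p:ambient}
Suppose that $B$ lies in a von Neumann algebra $\cM\subseteq\Bdd(H)$ with a faithful normal tracial state. Then $B$ is self-adjoint for some $T\in\cM$ with $C^{-1}\le T\le C$.
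\end{prop}

\begin{proof}
For a module $X$, the commutant of $\cM'$ on $X$ is a finite von Neumann algebra containing $\End X$. Let $\|\cdot\|_2$ refer to its normalized trace. For any nest we identify $\gr X$ with $X$ as an $\cM'$-module, by taking orthogonal complements. Write $P_U$ for the orthogonal projection onto $U$.

\emph{Claim. For each $\eps>0$ there is a descendant $Y$ of $H$ such that, for all $n$ and all submodules $U\subseteq Y^n$, the $\|\cdot\|_2$-distance from $P_U$ to $\End Y^n$ is at most $\eps$.}

Otherwise there is an infinite sequence $Y_0=H$, $Y_{j+1}=U_j\oplus(Y_j^{n_j}/U_j)$, in which each $U_j$ violates this bound. Fix $d$, apply Lemma~\ref{l:tree} with error $1/2$, and let $\Theta$ be a splitting of $\cN_d$ of norm at most $C$. Let $\Theta_j$ be its block diagonal part with respect to $\cN_j$. The differences $\Theta_j-\Theta_{j+1}$ are mutually orthogonal in $L^2$. So for some $j<d$ and some regular piece $Z=(Y_j^{n_j})^b$ of $\cN_j$, the blocks $\theta,\theta'$ of $\Theta_j,\Theta_{j+1}$ on $Z$ satisfy
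\[
\|\theta-\theta'\|_2^2\le2C^2/d.
\]
Let $W$ be the graded module of $Z$ for $\cN_d$, and put $U=U_j^b$. Then $\theta:W\to Z$ is a module map. So is $\theta'$, when viewed as a map from $W$ to $U\oplus Z/U$, the graded module of the staircase. Hence $P_U\theta':W\to Z$ is a module map. Moreover $\theta$ is unipotent, so its Fuglede--Kadison determinant \cite{FK} is $1$. As $\|\theta\|\le C$, the spectral projection of $|\theta|$ for $[0,t]$ has trace at most $\log C/\log(1/t)$.

Let $d\to\infty$. Inside the tracial ultraproduct, let $\bL$ be the weak$^*$ closure of the image of the algebras $\End(W\oplus Z)$. It is a reduction algebra by Lemma~\ref{l:image}. There $\theta$ has dense range, and both $\theta$ and $P_U\theta=P_U\theta'$ lie in $\bL$. So the ranges of $P_U$ and $1_Z-P_U$ are closures of ranges of elements of $\bL$, and are invariant under $\bL'$. Thus $P_U\in\bL''=\bL$. For some $d$, therefore, $P_U$ is within $\eps$ of $\End Z$. Averaging the $b$ diagonal blocks contradicts the choice of $U_j$, and the claim is proved.

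Apply the claim and Lemma~\ref{l:tree} with $\eps=1/i$. We obtain nests in $H^{M_i}$, with graded modules $W_i=(Y^{(i)})^{a_i}\oplus J_i$. Now form $\bL$ from the algebras $\End(W_i\oplus H^{M_i})$. The summands $J_i$ vanish in the tracial ultraproduct. By the claim, the $W$-corner of $\bL$ has orthogonal graph projections for a weak$^*$-dense subalgebra, and so it is self-adjoint. The bounded splittings $W_i\to H^{M_i}$ give an operator with dense range, as above. By Lemma~\ref{l:morita}, the other corner $\bB$ is $C$-good.

In particular $\bB$ is spanned by a group bounded by $C$. This group lies in the tracial ultraproduct $\bM$ of the algebras $\Mat_{M_i}(\cM)$. A group bounded by $C$ in a finite von Neumann algebra is unitary for some $\bT$ in that algebra with $C^{-2}\le\bT\le C^2$ \cite{VZ,Mig}. Finally apply Lemma~\ref{l:descent} to the trace-preserving expectation $\bM\to\cM$. This expectation is a weak$^*$ limit of normalized partial traces, and so maps $\bB$ into $B$.
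\end{proof}

The next lemma lets us return from an ultraproduct to $B$.

\begin{lem}\label{l:transfer}
Let $\tau$ be a normal trace on $B$, and let $Y_i$ be descendants of $H$ with $\rank Y_i\le m_i$. Let $\cL$ be the norm ultraproduct of the algebras $\End(H^{m_i}\oplus Y_i)$, with the trace $\hat\tau=\lim\tau/m_i$. Let $p$ be the projection onto the first summands, and put $\cY=(1-p)\cL(1-p)$.

Suppose that $\cY^{**}z$ is $C$-good for a central idempotent $z$ of $\cY^{**}$, and that $\hat\tau(zb)\ne0$ for some $b$ in the ideal of $\cL^{**}$ generated by $p$. Then $B$ has a finite summand.
\end{lem}

\begin{proof}
The trace $\hat\tau$ is bounded by \eqref{e:tracebound}. Let $\bar z$ be the identity of the weak$^*$-closed ideal of $\cL^{**}$ generated by $z$. By Lemma~\ref{l:morita}, $\bar zp\cL^{**}p$ is $C$-good. By hypothesis and the trace property, $\hat\tau$ is nonzero on it.

The polar part of a normal trace on a von Neumann algebra is central. So the support of $\hat\tau$ cuts out a summand which, after a similarity, is a von Neumann algebra $\cM$ with a faithful normal tracial state. The diagonal embedding of $B$ gives a homomorphism $\pi:B\to\cM$ with $\|\pi\|_{cb}\le C$.

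This homomorphism is normal. Indeed, the functionals $\hat\tau(b\,\cdot\,)$, $b\in\cM$, are dense in $\cM_*$. If $\tau=\ip{\,\cdot\,\xi}{\eta}$, then $|\hat\tau(b\pi(x))|$ is bounded by a multiple of $\|x\xi\|$. Now apply Lemma~\ref{l:image} and Proposition~\ref{p:ambient} to $\pi(B)$, and Lemma~\ref{l:basic}(i) to $\ker\pi$.
\end{proof}

\subsection{From Jensen's inequality to an ambient trace}

For $\xi\in H\otimes\ell^2$ and an operator $v$ with domain $H^m$, put
\[
|v|^2=\frac1m\sum_{i=1}^m\|(v\otimes1)(\xi\otimes\delta_i)\|^2 .
\]
Let $\ell$ be a normal trace on $B$. Following the determinant of \cite{HS}, let $SL(X)$ be the group of products $e^{a_1}\cdots e^{a_r}$ in $\End X$ with $\re\sum\ell(a_j)=0$. Call $\ell$ a \emph{Jensen trace} if $\ell(1)=1$, if $\ell$ is real on idempotent matrices, and if there are $\xi$ and $c>0$ with
\begin{equation}\label{e:jensen}
|u|\ge c\qquad\text{for all $m$ and all }u\in SL(H^m).
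\end{equation}
In this case $SL(X)$ contains all unipotent elements and all elements of finite order.

\begin{prop}\label{p:jensen}
If $B$ has a Jensen trace $\ell$, then $B$ has a finite summand.
\end{prop}

\begin{proof}
\emph{Step 1: frames.} We attach to each descendant $Y$ of $H$, of rank $m$, an $SL(H^m)$-coset of isomorphisms $H^m\to Y$, called \emph{frames}. The identity is a frame of $H$. Direct sums of frames are frames, and a frame followed by a cosplitting is a frame of the graded module. The coset does not depend on the cosplitting or on the order of the summands.

In Lemma~\ref{l:tree}, one cosplitting of $\cN_d$ is a composite of direct sums of cosplittings of the original nests. Hence every cosplitting of $\cN_d$ is a frame of $Y_d^a\oplus J$. We draw two conclusions, using $\Theta$ and $\Xi$ from Proposition~\ref{p:nest} and letting $\eps\to0$ in that lemma.

First, every frame $u$ of $Y_d$ has $|u|\ge c/(4K^2)$. To see this, let $u_J$ be a sum of copies of fixed frames of the $Y_j$. Then $\Theta(u^{\oplus a}\oplus u_J)\in SL(H^M)$, so $c^2\le\|\Theta\|^2(|u|^2+O(\eps))$.

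Second, some multiple of $Y_d$ has a frame of norm at most $8K^2$. After passing to a multiple of $\cN_d$, we can map $J$ onto a multiple of $Y_d$ by an isomorphism $g$ which preserves frames and has norm at most $R$, with $R\geq1$ independent of $\eps$. Put $\beta=\rank J/\rank Y_d^a$. Then $(R^\beta\oplus R^{-1}g)\Xi$ is a frame, and $\beta\to0$.

\emph{Step 2: a concave function.} Let $k$ be any positive invertible operator on $Y$, not necessarily a module map. By restriction and passage to quotient norms, $k$ induces such an operator $k'$ on each descendant $Y'$ of $Y$. Define
\[
\Gamma(Y,k)=\inf\{\,|k'^{1/2}u|^2:\ Y'\text{ a descendant of }Y,\ u\text{ a frame of }Y'\,\}.
\]
This function of $k$ is concave, monotone and homogeneous of degree one, because $k\mapsto k'$ is. It is unchanged by transport along module isomorphisms which preserve frames, and $\Gamma(Y,k)\le\Gamma(Y',k')$. By Step 1, the number $\gamma=\sup_Y\Gamma(Y,1)$ is finite and positive.

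\emph{Step 3: its gradient near a maximum.} Let $\delta>0$ be small, and suppose that $\Gamma(Y,1)\ge\gamma-\delta^2$. Take submodules $U_1,\dots,U_s\subseteq Y$. Take also finitely many submodules $V_j\subseteq Y^{n_j}$, and contractions $x_j\in\Hom(V_j,Y)$. The $O$-constants below may depend on the sizes of these lists and on $\gamma$, but not on $Y$ or $\delta$. Consider the descendant
\[
Z=Y^s\oplus\bigoplus_j\big(V_j\oplus Y^{n_j}/V_j\big).
\]
Let $x_{ij}\in\End Z$ be $x_j$, regarded as a map into the $i$th copy of $Y$, and put $h_{ij}=x_{ij}^*x_{ij}-x_{ij}x_{ij}^*$.

Suppose that $k$ is block diagonal on $Z$, and that $x:Z_1\to Z_2$ is a module map between two different summands. The graded module of the nest $0\subseteq\operatorname{graph}(tx)\subseteq Z$ is naturally identified with $Z$, and this identification preserves frames. It replaces the blocks $k_1,k_2$ by
\[
k_1+t^2x^*k_2x\qquad\text{and}\qquad(k_2^{-1}+t^2xk_1^{-1}x^*)^{-1}.
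\]
Starting from $k=1$, do this successively for all the $x_{ij}$, with $t^2=\delta$. The result is $k_0=1+\delta\sum h_{ij}+O(\delta^2)$.

Let $U=U_1\oplus\dots\oplus U_s\subseteq Z$, and put $F(k)=\Gamma(U\oplus Z/U,k')$. Then $F$ is concave, monotone and homogeneous, and so it is Lipschitz near $1$. Also $F(k)\ge\Gamma(Z,k)$. Since $k_0$ is the norm of a descendant of $Y$,
\[
\gamma-\delta^2\le\Gamma(Z,k_0)\le F(k_0)\le\gamma .
\]
Let $\Psi$ be a supergradient of $F$ at $k_0$. Thus $\Psi$ is a positive functional on $\Bdd(Z)$, with $\Psi\ge F$ and $\Psi(k_0)=F(k_0)$. If $h$ is self-adjoint and $F(k_0\pm\delta h)\ge\gamma-O(\delta^2)$ for both signs, then $\Psi(h)=O(\delta)$. This applies to three kinds of $h$.
\begin{enumerate}
\item[(a)] $h=h_{ij}$. In the step involving $x_{ij}$, use $t^2=2\delta$ or $t^2=0$.
\item[(b)] $h=a+a^*$, where $a\in\End Z$ is a contraction with $\ell(a)=0$. Transport $k_0$ by $e^{\pm\delta a}$.
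\item[(c)] $h$ is a contraction which is off-diagonal with respect to $P_U$. The off-diagonal part of $k_0$ is $O(\delta)$, so $(k_0\pm\delta h)'=k_0'+O(\delta^2)$.
\end{enumerate}

\emph{Step 4: the limit.} Choose descendants $Y_\nu$ with $\Gamma(Y_\nu,1)\to\gamma$. By Lemma~\ref{l:tree}, after passing to an even multiple we may assume that $Y_\nu$ is the sum of the regular pieces of a nest in $H^{m_\nu}$, with $\rank Y_\nu\ge m_\nu/2$. Let $\cY\subseteq\mathcal C$ be the ultraproducts of $\End Y_\nu\subseteq\Bdd(Y_\nu)$. Let $\mathcal E\subseteq\mathcal C$ be the closed span of the elements $(x_\nu x_\nu^*)$, where $x_\nu\in\Hom(V_\nu,Y_\nu)$ are contractions, $V_\nu\subseteq Y_\nu^n$, and $n$ is independent of $\nu$.

We have $C^*(\cY)\subseteq\mathcal E$. Indeed, by polarization $\mathcal E$ contains the matrix entries of the orthogonal projections onto graphs. For a matrix $x$ over $\cY$, it therefore contains the entries of $(1+t^2x^*x)^{-1}$, and so those of $(x^*x)^r$. Let the $j$th row of $x$ have entries $a_j,b_j$ in columns $j,j+1$, and zeros elsewhere. Then the $(1,r+1)$ entry of $(x^*x)^r$ is $a_1^*b_1\cdots a_r^*b_r$.

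Restrict the functionals $\Psi$ of Step 3 to the $s$ copies of $Y_\nu$, pass to the ultraproduct, and normalize. By (b) and \eqref{e:tracebound}, the $s$ normalizing factors are equal and nonzero. Using compactness over the finite lists of Step 3, we obtain a state $\psi_U$ on $\mathcal C$ for every sequence $U$ of submodules of $Y_\nu$. By (a), all these states agree on $\mathcal E$. By (b), they equal $\lim\ell/\rank Y_\nu$ on $\cY$. By (c), $P_U$ lies in the centralizer of $\psi_U$.

Let $\psi$ be their common restriction to $C^*(\cY)$. Each $P_U$ lies in $C^*(\cY)$, being the range projection of an idempotent in $\cY$. These projections generate $C^*(\cY)$, because $\cY$ is an algebra of $2\times2$ matrices and the graphs are among the $U$. Hence $\psi$ is a tracial state.

By Lemma~\ref{l:image} and Proposition~\ref{p:ambient}, the weak$^*$ closure of $\cY$ in the GNS representation of $\psi$ is $C$-good. So $\cY^{**}$ has a $C$-good summand $\cY^{**}z$ which carries the trace $\hat\ell=\lim\ell/m_\nu$. The compressions to $Y_\nu$ of the maps $\Xi_\nu\Theta_\nu$ are unipotent, and factor boundedly through $H^{m_\nu}$. They define an element $b$ with $\hat\ell(zb)\ge1/2$. Lemma~\ref{l:transfer} completes the proof.
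\end{proof}

\subsection{Producing a Jensen trace}

\begin{proof}[Proof of Theorem~\ref{t:trace}]
By exhaustion and Lemma~\ref{l:morita}(ii), it suffices to show that $B$ has a finite summand whenever it has a normal trace $\tau$ with $\tau(1)=1$. Write $\tau=\ip{\,\cdot\,\xi}{\eta}$, and define $|\cdot|$ using $\xi$. This is a Hilbertian seminorm on $\Mat_m(B)$, and we write $\ip{\cdot}{\cdot}$ for its sesquilinear form. For an endomorphism $r$ of a descendant of rank $m$, put
\[
\|r\|_\tau=\sup\{|\tau(br)|/m:\|b\|\le1\}.
\]
Constants $C'$ below may depend on $\xi$ and $\eta$.

\emph{Step 1: a minimum problem.} Let $\cU$ be the class of endomorphisms having a unipotent power. Equivalently, $x\in\cU$ if $x$ preserves a nest and acts on each piece as a root of unity $\lambda_k$. An operator which preserves a nest, and induces a member of $\cU$ on each piece, lies in $\cU$.

Let $\gamma$ be the least possible value of $\lim|x_i+r_i|$, over sequences $x_i,r_i\in\Mat_{m_i}(B)$ with $x_i\in\cU$ and $\|r_i\|_\tau\to0$. It is attained, by a diagonal argument. For $x\in\cU$, Proposition~\ref{p:nest}(i) gives $x'$ of norm at most $4K$ with $x'x$ unipotent. Hence
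\[
1=\tau(x'x)/m\le4K\big(\|\eta\|\,|x+r|+\|r\|_\tau\big),
\]
and so $0<\gamma\le\|\xi\|$.

Fix a minimizing sequence, and suppress the index $i$. Let $Y=\gr H^m$ for a nest of $x$, and let $\Lambda=\bigoplus\lambda_k\in\End Y$. Take $\Theta,\Xi$ from Proposition~\ref{p:nest}. Let $D$ range over the operators on $Y$ which are $\pm1$ on each piece. For $a\in\End Y$ define
\[
\ell(a)=\Av_D\ip{\Theta\Lambda DaD\Xi}{x+r},\qquad q(a)=\Av_D|aD\Xi|^2 .
\]
Since $\Av_DD\Xi\Theta D=1$, we have $\tau(a)=\Av_D\tau(\Theta DaD\Xi)$. Therefore
\begin{equation}\label{e:dom}
|\ell(a)|^2\le C'q(a),\qquad\|a\|_\tau^2\le C'q(a).
\end{equation}
We use the same symbols for the limits on the ultraproduct $\cY$ of the algebras $\End Y_i$, and for their extensions to $\cY^{**}$. On $n\times n$ matrices put $\ell_n(a)=n^{-1}\sum_j\ell(a_{jj})$ and $q_n(a)=n^{-1}\sum_{j,l}q(a_{jl})$.

For every $t\in\mathbb C$, the sequence $(1-t)(x+r)+t\Theta\Lambda\Xi$ competes in the definition of $\gamma$. Minimality at $t=0$ gives $\ell(1)=\gamma^2$ on $\cY$.

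\emph{Step 2: a variational inequality.} Let $S$ be an $n\times n$ permutation matrix, and let $a=(a_i)\in\Mat_n(\cY)$. Suppose either that $S+a_i\in\cU$ for all $i$, or that $n=1$ and $\|a\|_\tau=0$. We claim that
\begin{equation}\label{e:var}
0\le2\re\ell_n(S^{-1}a)+Cq_n(a).
\end{equation}

Let $\Omega$ be a finite group of roots of unity containing the $\lambda_k$, and let $w$ be multiplication by the variable on $\ell^2(\Omega)$. The operator $x\otimes S\otimes w$ preserves the amplified nest, and induces $\Lambda\otimes S\otimes w$ on its graded module. Translating $\ell^2(\Omega)$ by $\lambda_k$ over the $k$th piece gives a unitary module map $\Pi$ with
\[
\Lambda\otimes S\otimes w=\Pi(1\otimes S\otimes w)\Pi^*.
\]
Now take $N$ copies, with the staircase nest. Let $\tilde a$ act as $\Pi(a\otimes w)\Pi^*$ on each full piece, and as $0$ on the other pieces. Using the amplifications of $\Theta$ and $\Xi$, form
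\[
\big((x+r)\otimes S\otimes w\big)^{\oplus N}+\Theta\tilde a\Xi .
\]
This is a competitor. In the first case, after removing the term in $r$, it induces $\Pi((S+a)\otimes w)\Pi^*\in\cU$ on each full piece, and an operator of finite order on the others. In the second case, $\|\Theta\tilde a\Xi\|_\tau\le C\|a\|_\tau$.

Expand the square of its seminorm. The first term is $|x+r|^2$. Different pieces of one copy of the nest lie in different pieces of the staircase. Hence $|\Theta\tilde a\Xi|^2\le\|\Theta\|^2q_n(a)$, and the cross term involves only the diagonal blocks $a_{kk}\otimes\lambda_kw$ of $\tilde a$. As $N\to\infty$, the cross term therefore tends to $2\re\ell_n(S^{-1}a)$. Choosing $N$ large enough for each $i$ gives \eqref{e:var}.

\emph{Step 3: consequences.} Apply \eqref{e:var} with $S=1$ to the square-zero matrices $t\binom u1v\,(1\ \ {-u})$, and let $t\to0$ in $\mathbb C$. This gives $\ell(uv)=\ell(vu)$, so $\ell$ is a trace.

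In the same way, $\ell(a)=0$ whenever $a\in\cY$ and $\|a\|_\tau=0$. A diagonal argument shows that $\ell$ is $\|\cdot\|_\tau$-continuous on the unit ball of $\cY$. Write the ideal $\{a\in\cY^{**}:\hat\tau(a\,\cdot\,)=0\}$ as $\cY^{**}(1-z_\tau)$, where $\hat\tau=\lim\tau/m_i$. Its elements are $\sigma$-strong limits of bounded nets from $\cY$, which tend to $0$ in $\|\cdot\|_\tau$ by \eqref{e:dom}. Thus $\ell$ vanishes on this ideal.

Next let $u=e^{a_1}\cdots e^{a_r}\in\Mat_m(\cY)$. Let $v(t)$, $0\le t\le1$, be the corresponding piecewise exponential path from $1$ to $u^{-1}$. Put $g=\operatorname{diag}(v(j/n))_{j=0}^n$, and let $S$ be the cyclic shift of the $n+1$ blocks. Then $S^{-1}gSg^{-1}$ is block diagonal, with entries $v(\frac{j+1}n)v(\frac jn)^{-1}$ for $j<n$ and last entry $u$. Apply \eqref{e:var} to $a=gSg^{-1}-S$, multiply by $n+1$, and let $n\to\infty$. We obtain
\begin{equation}\label{e:logdet}
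2\re\sum_j\ell_m(a_j)\le2\re\ell_m(u-1)+Cq_m(u-1)\le C'\big(1+q_m(u)\big).
\end{equation}
By bounded strong approximation this also holds over $\cY^{**}$.

Taking $a_1=2\pi ikp$, with $p$ idempotent and $k\in\mathbb Z$, shows that $\ell$ is real on idempotents. If $\re\sum\ell_m(a_j)=0$, apply \eqref{e:logdet} to $e^tu$, where $t\gamma^2=C'$. This gives $q_m(u)\ge e^{-2t}$. The same bound holds for such products $u$ formed in $\Mat_m(\cY^{**}z_\tau)$, as one sees by applying it to $u+\eps(1-z_\tau)$ and letting $\eps\to0$. Since $q(a)=\|a\xi'\|^2$ for a vector $\xi'$ in the universal representation, $\gamma^{-2}\ell$ is a Jensen trace on the $K$-reduction algebra $\cY^{**}z_\tau$.

\emph{Step 4: return to $B$.} Proposition~\ref{p:jensen} gives a nonzero central idempotent $z\le z_\tau$ with $\cY^{**}z$ $C$-good. Choose $b\in\cY^{**}$ with $\hat\tau(zb)\ne0$. If $y$ is the mean of $s$ independent samples of $D\Xi\Theta D$, the expected value of $q(1-y)$ is at most $C'/s$. By \eqref{e:dom}, there are therefore elements $y\in\cY$ in the ideal generated by the projection $p$ of Lemma~\ref{l:transfer}, with $\|1-y\|_\tau$ arbitrarily small. Then $\hat\tau(zby)\ne0$, and that lemma shows that $B$ has a finite summand.
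\end{proof}

\section{The main proof}\label{s:main}

The implication (i)$\Rightarrow$(ii) of Theorem~\ref{t:main} is the Tomita--Takesaki theorem for a faithful normal state. For the converse we imitate Takesaki's construction of the semifinite crossed product \cite{Tak}.

\begin{proof}[Proof of Theorem~\ref{t:main}, (ii)$\Rightarrow$(i)]
Let $P$ be multiplication by the variable on $L^2(\R)$, and let $v_s$ be translation by $s$. Put
\[
\widetilde B=\{X\in B\mathbin{\overline\otimes}\Bdd(L^2(\R)):(\sigma_t\otimes\mathrm{id})(X)=e^{itP}Xe^{-itP}\text{ for all }t\}.
\]
The tensor product is a $K$-reduction algebra, by Lemma~\ref{l:basic}(ii) applied to $B'$. Averaging graph idempotents over $\R$ with an invariant mean preserves \eqref{e:graph}. So $\widetilde B$ is a reduction algebra, with constant $K\sup_t\|\sigma_t\|_{cb}$. In the rest of this proof $C$ depends on that constant.

The unitaries $v_s$ normalize $\widetilde B$. The elements of $\widetilde B$ which commute with them become, after a Fourier transform, the $X\in B\mathbin{\overline\otimes}L^\infty(\R)$ whose slices by $f\in L^1(\R)$ satisfy $\sigma_t(X(f))=X(f(\cdot-t))$. Let $x$ be a cluster point of the slices along an approximate identity. Then $X(f)=\int f(t)\sigma_t(x)\,dt$. Hence the fixed-point algebra is $\pi(B)$, where $\pi(x)(t)=\sigma_t(x)$, and $\pi$ is a complete isomorphism onto its range.

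Let $\alpha=1_{[0,1]}\in L^2(\R)$, $\alpha_t=e^{itP}\alpha$ and $\chi=1_{[0,1]}(P)\in\widetilde B$. Write $X[\beta,\beta']\in B$ for the slice of $X$ by $T\mapsto\ip{T\beta'}{\beta}$. For $X\in\chi\widetilde B\chi$ and $\beta,\beta'\in L^2[0,1]$, this slice is entire, with
\[
\sigma_t(X[\beta,\beta'])=X[e^{-itP}\beta,e^{-itP}\beta'],\qquad\sigma_i(X[\beta,\beta'])=X[e^{-P}\beta,e^{P}\beta'].
\]
Define $\tau(X)=\varphi(X[\alpha,e^P\alpha])$ on $\chi\widetilde B\chi$. We use in turn Plancherel's theorem, the KMS condition, the invariance of $\varphi$ under $\sigma_t$, and Plancherel's theorem again:
\begin{align*}
2\pi\,\tau(XY)&=\int\varphi\big(X[\alpha,\alpha_t]\;Y[\alpha_t,e^P\alpha]\big)\,dt\\
&=\int\varphi\big(Y[\alpha_t,e^P\alpha]\;X[e^{-P}\alpha,e^P\alpha_t]\big)\,dt\\
&=\int\varphi\big(Y[\alpha,e^P\alpha_{-t}]\;X[e^{-P}\alpha_{-t},e^P\alpha]\big)\,dt=2\pi\,\tau(YX).
\end{align*}
So $\tau$ is a normal trace. Also $\tau(\chi\pi(x)\chi)=(e-1)\varphi(x)$ for $x\in B$.

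Fix $C$ large enough for Theorem~\ref{t:trace} followed by Lemma~\ref{l:morita}(i). Let $z$ be the supremum of all central idempotents of $\widetilde B$ which cut out $C$-good summands. Then $\widetilde Bz$ is good, by Lemma~\ref{l:morita}(ii). By its definition $z$ commutes with every $v_s$, so $z=\pi(z_0)$ for a central idempotent $z_0$ of $B$. If $z_0\ne1$, then
\[
\tau(\chi(1-z))=(e-1)\varphi(1-z_0)\ne0.
\]
Theorem~\ref{t:trace} and Lemma~\ref{l:morita}(i) would then give a nonzero $C$-good summand under $1-z$, which is impossible. Hence $\widetilde B$ is self-adjoint for some $T$.

Apply Lemma~\ref{l:descent} with $\cM=\Bdd(H\otimes L^2(\R))$, $\bM=\ell^\infty(\R,\cM)$, $\bB=\ell^\infty(\R,\widetilde B)$ and $\bT(s)=v_sTv_s^*$, taking $\bE$ to be an invariant mean. The automorphisms $f\mapsto v_rf(\cdot-r)v_r^*$ commute with $\bE$ and fix $\bT$. So we may assume that $T$ commutes with every $v_s$. The $v_s$ are then unitary for $\|\cdot\|_T$, and their fixed-point algebra $\pi(B)$ is self-adjoint for this norm. Thus $B$ is similar to a von Neumann algebra.

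Finally, $\{x:\varphi(Bx)=0\}$ is a weak$^*$-closed two-sided ideal, by the KMS condition. Its identity is killed by $\varphi$, so the ideal is zero. By the polar decomposition of $\varphi$, the von Neumann algebra has a faithful normal state.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cases}]
In case (i), apply Theorem~\ref{t:trace} to $\End(pH)\cong pBp$, and then use both parts of Lemma~\ref{l:morita}.

In case (ii), let $E:B\to D$ be the given projection. Let $\mathcal E:\Bdd(H)\to D'$ be the expectation obtained by averaging over the unitary group of $D$. Since $D'\cap B=D$ and $E$ is normal, $\mathcal E|_B=E$. In particular $E$ is unique, and so it commutes with $\theta_g=g\cdot g^{-1}$ for every normalizing $g$. Each $\theta_g$ is a $*$-automorphism of $D$, whence $g^*g\in D'$.

Choose a normal state $\omega$ on $\Bdd(H)$ which is faithful on $D$. Let $\Omega$ be the GNS vector of $\omega\circ\mathcal E$, and let $H_0$ be the closed span of the vectors $g\Omega$. For $x\in B$ and normalizing $g,g'$,
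\begin{equation}\label{e:cartan}
\ip{xg\Omega}{g'\Omega}=\omega\big(g'^*g'E(g'^{-1}xg)\big).
\end{equation}
So compression to $H_0$ is a normal complete contraction $\pi$ on $B$. It is multiplicative on a dense subalgebra, and hence everywhere. It is injective, since it is faithful on $D$, which contains the centre.

Let $h_g$ be the density of $\omega\circ\theta_g$ with respect to $\omega$ on $D$. The densities $h_g$ and $h_{g'}$ agree on the support of $E(g'^{-1}g)$. By \eqref{e:cartan}, the formula $g\Omega\mapsto gh_g^{-it}\Omega$ therefore defines a continuous unitary group on $H_0$. By the chain rule it conjugates $\pi(g)$ to $\pi(gh_g^{-it})$. By Lemma~\ref{l:image} it induces a bounded flow $\sigma$ on $B$, which preserves $\varphi=\omega\circ E$.

If $d\in D$ and $h_g^{\pm1}$ are bounded on the support of $d$, then for $y\in B$
\[
\varphi(gdy)=\omega\big(\theta_g(E(dyg))\big)=\varphi(y\,gdh_g)=\varphi(y\,\sigma_i(gd)).
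\]
These elements $gd$ have dense span. Smoothing along $\sigma$ by Gaussians extends the identity to all entire elements. So $\varphi$ is a KMS functional, and Theorem~\ref{t:main} applies.
\end{proof}

\section{An example for contrast}\label{s:example}

A trace on a non-self-adjoint algebra need not come from any finite von Neumann algebra, even when the algebra closely resembles one. Let $G$ be a discrete group and $f:G\times G\to\R$ a bounded normalized $2$-cocycle. On $\ell^2(G)$ put $\lambda_f(g)\delta_h=e^{f(g,h)}\delta_{gh}$, and let $B_f$ be the weak$^*$-closed span of these operators. Then $\ip{\,\cdot\,\delta_e}{\delta_e}$ is a normal trace on the algebra $B_f$, and the operators $\lambda_f(g)^{\pm1}$ are uniformly bounded.

\begin{prop}
The following are equivalent:
\begin{enumerate}
\item[(i)] $B_f$ has the complete reduction property;
\item[(ii)] $B_f$ has a bounded homomorphism into a nonzero finite von Neumann algebra;
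\item[(iii)] $f$ is the coboundary of a bounded function.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem~\ref{t:trace} gives (i)$\Rightarrow$(ii). Given a homomorphism $\pi$ as in (ii), let $b(g)$ be the logarithm of the Fuglede--Kadison determinant of $\pi(\lambda_f(g))$, for some tracial state. Then $b$ is bounded and $f(g,h)=b(g)+b(h)-b(gh)$, which is (iii). Given such a $b$, conjugation by the multiplication operator $e^b$ takes $B_f$ to the group von Neumann algebra, so (i) holds.
\end{proof}

Non-abelian free groups have bounded cocycles which fail (iii) \cite{Brooks}. The reduction property is therefore needed already to obtain the ambient trace in Section~\ref{s:trace}.

\section{Some closing remarks}\label{s:closing}

\paragraph{Norm-closed algebras}
If an operator algebra has the total reduction property, its bidual has the complete reduction property. By Theorem~\ref{t:trace}, a bounded trace with $\tau(1)\ne0$ then yields a completely bounded homomorphism onto a weak$^*$-dense subalgebra of a nonzero finite von Neumann algebra. Proposition~\ref{p:ambient} extends the theorem of \cite{Choi} to noncommutative algebras at the level of weak$^*$ closures. By \cite{CFO}, passing to the closure is unavoidable.

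\paragraph{What remains}
On a separable Hilbert space, the weak$^*$-closed form of Gifford's conjecture is now equivalent to the statement that every reduction algebra has a bounded flow with a KMS functional as in Theorem~\ref{t:main}. We have not been able to construct such a flow from the reduction property alone. If there is a counterexample, then by Theorem~\ref{t:trace} and Lemma~\ref{l:morita} there is one in which every normal trace on every corner $pBp$ vanishes at $p$.

\end{document}
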